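# The CE state of half-doped manganites as an exact ground state without Jahn-Teller coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-orbital double-exchange model of a MnO₂ plane is studied at half doping, with collinear core spins and no electron-lattice coupling. For superexchange $0.189\,t\le J<J_c=0.19533\,t$, the CE configurations are proved to be the only ground states among all spin configurations. The result survives a weak on-site Coulomb interaction, treated without mean-field approximation. Without interaction the boundary $J_c$ is exact, and above it the ground state is a crystal of Zener polarons.

## I. INTRODUCTION

Near $x=1/2$, many manganites $Re_{1-x}A_x$MnO₃ are antiferromagnetic insulators of the CE type [1,2]. In each plane the Mn spins form ferromagnetic zigzag chains, and neighbouring chains are antiparallel. Along a chain, corner sites alternate with bridge sites that carry $3x^2-r^2$ or $3y^2-r^2$ orbitals. The crystals are also distorted, which raises the question whether the electrons alone can produce this order.

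Anisimov, Elfimov, Korotin and Terakura [3] addressed it by an LSDA+U calculation for Pr₁/₂Ca₁/₂MnO₃ with undistorted octahedra. They found the observed orbital pattern, a gap, and nearly equal Mn charges. The CE spin arrangement, however, was an input of their calculation.

Later work showed that a zigzag chain is an orbitally ordered band insulator, and that it has lower energy than selected competitors [4–6]. Monte Carlo simulations found the CE state [7], on $4\times4$ clusters even without Jahn-Teller coupling [8]. Optimization over eight-sublattice structures also gives it [9]. A rival state made of ferromagnetic Mn pairs, or Zener polarons, was proposed in Ref. [10] and compared with it in Ref. [11]. These studies restrict either the spin structures or the system size. I know of no proof that the CE state beats all competitors in the purely electronic model.

This paper gives such a proof for collinear spins, the class used in Ref. [3]. No unit cell is assumed. The spin order, and with it the orbital order and the gap, follows from the Hamiltonian.

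## II. MODEL AND METHOD

Take an $L\times L$ torus with $L$ divisible by 4, $L\ge8$, and $N=L^2$ sites. Each site has a core spin $\sigma_i=\pm1$ and two $e_g$ orbitals. At infinite Hund coupling and with $t=1$,

$$H=-\sum_{i,\;\alpha=x,y}\frac{1+\sigma_i\sigma_{i+\alpha}}2\,(d^\dagger_{i\alpha}d_{i+\alpha,\alpha}+{\rm h.c.})+U\sum_i n_{i1}n_{i2}+J\sum_{\langle ij\rangle}\sigma_i\sigma_j .\tag{1}$$

Here $d_{i\alpha}=u_\alpha\cdot c_i$. The unit vectors $u_x,u_y$ represent $3x^2-r^2$ and $3y^2-r^2$, so $u_x\cdot u_y=-1/2$. Half doping means $N/2$ electrons. Up to a constant, which we drop, the last term is $KB$, where $K=2J$ and $B$ counts ferromagnetic bonds. From now on a "bond" is a ferromagnetic bond.

A *segment* is a maximal straight string of bonds, with $n\ge2$ sites. It is a *dimer* if $n=2$, a *trimer* if $n=3$, and *long* otherwise; a closed row is long. A site is *crossed* if it lies on two segments.

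A trimer is *clean* if its centre is uncrossed. Clean trimers that share an end are linked, and a maximal linked family is a *chain*, open or closed. Centres of clean trimers (*bridges*) and shared ends (*corners*) are the *regular* sites. An open chain also has two *terminal* sites.

Let $A$ be the direct sum of the adjacency matrices of the segments. Its normalized eigenvectors $\psi_a$ with eigenvalue $a>0$ are called *modes*. For an open segment, $a=2\cos[\pi k/(n+1)]$.

The hopping matrix is $-VAV^T$, where $V$ sends site $i$ of a segment of direction $\alpha$ to the orbital $u_\alpha$ at $i$. The overlap $S=V^TV$ equals 1 at an uncrossed site and $\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix}$ at a crossed one. The nonzero one-electron levels are $\pm s_j$, with as many $s_j>0$ as there are modes. The $s_j$ are the singular values of the block $T$ joining the two sublattices.

We use the constants

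$$f=\frac1\pi\int_0^\pi\!\sqrt{2-\cos k}\;dk=1.390657,\qquad K_c=f-1,\qquad\mu=0.53 .$$

All decimals below are values of explicit expressions; $f$ follows from the binomial series. The quantity to be bounded is minus the grand potential at $U=0$ and chemical potential $-\mu$:

$$\Phi(\sigma)=\sum_j(s_j-\mu)_+-KB=\sum_j(s_j-\mu)+\sum_j(\mu-s_j)_+-KB.\tag{2}$$

Three lemmas control it. The first says that second-order perturbation theory in the overlap is a rigorous bound.

**Lemma 1.** For any set of bonds,

$$\sum_js_j\le\sum_{\rm modes}a-\sum_{i\ {\rm crossed}}I_i,\qquad I_i=\sum_{a,b}\psi_a(i)^2\psi_b(i)^2\frac{ab}{2(a+b)},\tag{3}$$

where $a$ and $b$ run over the modes of the two segments through $i$.

*Proof.* Write $\psi_a=(e_a+o_a)/\sqrt2$, with unit vectors on the even and odd sublattices. Up to sign $T=EO^T$, where $E$ and $O$ have columns $\sqrt a\,Ve_a$ and $\sqrt a\,Vo_a$. With $A_+={\rm diag}(a)$,

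$$E^TE=A_++\Gamma_e,\qquad O^TO=A_++\Gamma_o .$$

Two segments share at most one site $i$. They contribute the element $-\sqrt{ab}\,\psi_a(i)\psi_b(i)$ to $\Gamma_e$ or $\Gamma_o$, according to the parity of $i$.

For any $Z>0$, the Schwarz inequality gives $\|T\|_1\le\frac12{\rm Tr}(ZE^TE+Z^{-1}O^TO)$, as in the variational formula for the fidelity [12]. Choose

$$Z^{\pm1}=\sqrt{1+W^2}\mp W,\qquad W_{ab}=\frac{2\Delta_{ab}}{a+b},\qquad\Delta=\frac{\Gamma_e-\Gamma_o}2 .$$

The matrices $W$ and $\Gamma_{e,o}$ connect only horizontal with vertical modes, while $\sqrt{1+W^2}$ never does. Hence ${\rm Tr}\,\Gamma_{e,o}\sqrt{1+W^2}=0$, and

$$\|T\|_1\le{\rm Tr}A_++\tfrac12{\rm Tr}A_+W^2-{\rm Tr}\,W\Delta={\rm Tr}A_+-\sum_{a,b}\frac{\Delta_{ab}^2}{a+b}.$$

The last sum is over ordered pairs, and it equals $\sum_i I_i$. ∎

The second lemma makes the bound sharp along chains.

**Lemma 2.** In Eq. (3), the modes and corners of each chain of $m$ trimers may be replaced by the single term $mf$ if the chain is closed, and by $mf+0.0251$ if it is open.

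*Proof.* For even $M$,

$$\sum_{j=0}^{M-1}\sqrt{2-\cos(2\pi j/M)}\le Mf.\tag{4}$$

To see this, expand in powers of the cosine. Odd powers cancel. Even powers have negative coefficients, and their discrete averages are at least their integral averages.

The bridges of a chain lie on one sublattice. Each gives one nonzero column of $T$ (or of $T^T$), and deleting it deletes that trimer. These columns have a Gram matrix with diagonal 2 and nearest-neighbour elements $-1/2$. Let $F_m$ be their trace norm.

A closed chain has even $m$, so $F_m\le mf$ by Eq. (4). We remove such a chain by the triangle inequality.

For an open chain, $F_m=\sum_{k=1}^m\sqrt{2-\cos[\pi k/(m+1)]}$. Equation (4) with $M=2m+2$ gives

$$F_m\le(m+1)f-\tfrac12(1+\sqrt3)<mf+0.0251 .$$

The trace norm $\varphi(C)$ of a set $C$ of columns is submodular [13]:

$$\varphi(C\cup C')+\varphi(C\cap C')\le\varphi(C)+\varphi(C').$$

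For $m\ge3$, let $C'$ be the $m$ bridge columns, and let $C$ be all columns of $T$ except the $m-2$ inner bridge columns. Then $\|T\|_1\le\varphi(C)+F_m-2\sqrt2$.

Do this for each chain, and apply Lemma 1 to the remaining bonds. The two outer trimers restore $2\sqrt2$, and no crossing outside the corners has changed. For $m=1,2$, Lemma 1 itself gives $\sqrt2$ and $2\sqrt2-\sqrt2/64$, both below $mf+0.0251$. ∎

The third lemma controls the levels below $\mu$. Define

$$\lambda(a,b)=\tfrac12\big(a+b-\sqrt{a^2-ab+b^2}\big),\qquad\chi(a)=\mu-\lambda(\min(a,2\mu),2\mu).$$

The function $\lambda$ is nondecreasing in each argument, $\partial_a\partial_b\lambda\ge0$, and $\lambda(2\mu,2\mu)=\mu$. Therefore $\chi\ge0$ and

$$\mu-\lambda(a,b)\le\chi(a)+\chi(b)\qquad(0<a,b\le2\mu).\tag{5}$$

Call a dimer *loaded* if both its sites are crossed by segments other than trimers.

**Lemma 3.** $\sum_j(\mu-s_j)_+\le\sum'\chi(a)$, where the primed sum is over the modes of long segments and loaded dimers.

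*Proof.* The $s_j$ are the positive eigenvalues of the form $\langle\phi,A\phi\rangle$ relative to the norm $\langle\phi,S^{-1}\phi\rangle$. Restrict both forms to the span of the modes. By the min-max principle this can only lower the $s_j$.

On this span, $A$ acts on each trimer as $\sqrt2$. On an unloaded dimer the two amplitudes are equal. We may therefore replace $A$ there by the number $0.94$ at a site that is uncrossed or crossed by a trimer, and by $1.06=2\mu$ at the other site.

Now enlarge the space by allowing arbitrary amplitudes on trimers and unloaded dimers. Counted from below, the eigenvalues can again only decrease. Each site with the value $0.94$ splits off as a block. Its lowest eigenvalue is $0.94$ or $\lambda(0.94,\sqrt2)>0.55$, so it can be discarded. On the remaining space the modified matrix $A'$ is positive, and its eigenvalues below $2\mu$ all belong to the primed sum.

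Write $\phi=(x,y)$ for the horizontal and vertical parts. Then

$$\langle\phi,S^{-1}\phi\rangle\le\tfrac43\big(\|x\|^2+\|y\|^2+\|x\|\|y\|\big).$$

Solving the corresponding $2\times2$ problem gives, for all $a,b>0$,

$$a\|x\|^2+b\|y\|^2\ge\lambda(a,b)\,\langle\phi,S^{-1}\phi\rangle.\tag{6}$$

Let $\mathcal L$ be the span of the eigenvectors with eigenvalues $\epsilon_1,\dots,\epsilon_k<\mu$. On $\mathcal L$, with the $S^{-1}$ norm, the forms $\|x\|^2$ and $\|y\|^2$ have eigenvalues $\xi_1\ge\dots\ge\xi_k$ and $\zeta_1\ge\dots\ge\zeta_k$. Let $a_1\le a_2\le\dots$ and $b_1\le b_2\le\dots$ be the horizontal and vertical eigenvalues of $A'$, capped at $2\mu$ and padded with $2\mu$ if needed. The trace rearrangement inequality [14] gives

$$\sum_j\epsilon_j\ge\sum_{j=1}^k\big(a_j\xi_j+b_{k+1-j}\zeta_{k+1-j}\big).$$

Unit vectors in a subspace of dimension $k-j+1$ obey $\|x\|^2\le\xi_j$. Those in a subspace of dimension $j$ obey $\|y\|^2\le\zeta_{k+1-j}$. The two subspaces intersect, so by Eq. (6) the $j$th term is at least $\lambda(a_j,b_{k+1-j})$. Equation (5) completes the proof. ∎

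## III. RESULTS AND DISCUSSION

We first show that every departure from the CE pattern costs energy. Put

$$v=\frac{f-\mu}2-K,\qquad v_c=v|_{K=K_c}=\frac{1-\mu-K_c}2=0.039672 .$$

Let $D$ count the sites that are not regular, and let $D_2\le D$ count the uncrossed sites of dimers.

**Proposition.** For $0.378\le K\le K_c$ and every $\sigma$,

$$\Phi(\sigma)\le vN-c_0(D-D_2)-\tfrac12(K_c-K)D_2,\qquad c_0=8\times10^{-5}.\tag{7}$$

*Proof.* In this range $v_c\le v<0.05233$. Inserting Lemmas 1–3 into Eq. (2) gives

$$\Phi\le\sum_{\rm chains}R+\sum_{\rm other\ segments}R-\sum_{\substack{i\ {\rm crossed,}\\ \rm not\ a\ corner}}I_i.\tag{8}$$

A chain has $R=2mv$, plus $0.0251$ if it is open. Any other segment has $R=\sum_a[a-\mu+\chi(a)]-K\times({\rm number\ of\ bonds})$, with $\chi$ omitted for unloaded dimers.

We distribute each $R$ over sites. A regular site receives $v$. Any other site receives $v/2+\beta$ from each segment through it, with $\beta$ given in Table I.

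*Table I. Site types, shares and mode weights; $\tau=(1+\sqrt5)/2$ and $\rho_\pm=(5\pm\sqrt5)/20$.*

| type | position | $\beta$ | $(a;\ \psi_a(i)^2)$ |
|---|---|---|---|
| e | terminal site | 0.0126 | $(\sqrt2;\frac14)$ |
| e′ | end of an unclean trimer | 0.0094 | as e |
| c | centre of an unclean trimer | 0.0315 | $(\sqrt2;\frac12)$ |
| d | unloaded dimer | $v_c/2$ | $(1;\frac12)$ |
| d′ | loaded dimer | 0.0277 | as d |
| p | end, $n=4$ | 0.0197 | $(\tau;\rho_-),(\tau^{-1};\rho_+)$ |
| q | interior, $n=4$ | $v/2-0.0005$ | $(\tau;\rho_+),(\tau^{-1};\rho_-)$ |
| g | end, $n\ge5$ | 0.0137 | $(\sqrt3;\frac1{12}),(1;\frac14)$ |
| w | interior, $n\ge5$ | 0.0197 | $(\sqrt3;\frac13)$ |

*Step 1: the shares cover $R$.* A closed chain has $2m$ regular sites. An open chain has $2m-1$ regular sites and two terminal sites, so it receives $2mv+0.0252$. For the other short segments we need $\chi(1)<0.01566$ and $\lambda(\tau^{-1},2\mu)>0.37791$, which give:

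| segment | upper bound on $R$ | sum of shares |
|---|---|---|
| unloaded dimer | $v+v_c$ | $v+v_c$ |
| loaded dimer | $v+0.05534$ | $v+0.0554$ |
| unclean trimer | $2v+0.02356$ | $3v/2+0.0503$ |
| $n=4$ | $3v+0.03718$ | $3v+0.0384$ |

For $n\ge5$, $R$ grows faster with $v$ than the shares do, so it suffices to take $K=0.378$. The shares then sum to at least $0.04586\,n-0.012$. For $n=6$ this exceeds $0.263$, whereas $\lambda(2\cos\frac{3\pi}7,2\mu)>0.2915$ gives $R<0.253$.

For the remaining lengths we use

$$a-\mu+\chi(a)\le0.075+0.46a^2-0.0275a^4\qquad(0\le a\le2).\tag{9}$$

It is checked on two intervals.

- For $a\le1.06$, $\lambda(a,2\mu)\ge3a/4-a^2/4.24$. The difference of the two sides is thus at least $0.075-0.25a+0.224a^2-0.0275a^4$. This function is convex there. At $a=0.615$ its value exceeds $0.002$ and its slope is below $10^{-4}$ in modulus.
- For $a\ge1.06$, the difference is $0.605-a+0.46a^2-0.0275a^4$, which is first convex and then concave. At $a=1.46$, in the convex part, its value exceeds $0.00058$ and its slope lies in $(0,0.0009)$. At $a=2$ it equals $0.005$.

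An open segment has $\lfloor n/2\rfloor$ modes, with $\sum a^2=n-1$ and $\sum a^4=3n-5$. Hence $R\le0.037n+0.0555$ for even $n$, and $R\le0.037n+0.018$ for odd $n$. These are below the shares for even $n\ge8$ and odd $n\ge5$. A closed row has $\sum a^2=L$ and $\sum a^4=3L$, so $R\le0.037L$, which is also covered.

*Step 2: lower bounds on $I_i$.* Let $P(\eta)=\langle i|A^2(A^2+\eta^2)^{-1}|i\rangle$ for one segment through $i$, and let $P'$ be the same function for the other. Direct integration gives

$$I_i=\frac1{4\pi}\int_0^\infty P(\eta)P'(\eta)\,d\eta .$$

The weights listed for g and w are those of the end and the centre of a five-site segment. They minimize $P$ within each type, as follows.

At an interior site $(A^2)_{ii}=2$ and $(A^4)_{ii}\le6$. The Schwarz inequality gives $P\ge2/(3+\eta^2)$, which is the listed value.

At an end, $P=\Sigma_{n-1}/(\eta+\Sigma_{n-1})$, where $\Sigma_0=0$ and $\Sigma_{k+1}=1/(\eta+\Sigma_k)$. Four steps of this recursion form an increasing map, so $\Sigma_{n-1}\ge\Sigma_4$ for $n\ge5$.

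Inserting the weights of Table I into Eq. (3) therefore gives Table II.

*Table II. Lower bounds on $I_i$. Replacing e by c doubles an entry.*

| | e | d | p | q | g | w |
|---|---|---|---|---|---|---|
| e | .02209 | .03661 | .03248 | .04155 | .02641 | .03243 |
| d | | .06250 | .05590 | .06909 | .04445 | .05283 |
| p | | | .05031 | .06149 | .03963 | .04673 |
| q | | | | .07826 | .04978 | .06093 |
| g | | | | | .03183 | .03844 |
| w | | | | | | .04811 |

*Step 3: the balance at each site.* Two kinds of crossing cannot occur in Eq. (8). An e–e crossing would be a corner, and d′ never meets a trimer. For every other pair of types, Tables I and II give

$$\beta+\beta'\le I_i-c_0 ,$$

where we use $\beta_{\rm d}<0.0199$ and $\beta_{\rm q}<0.0257$. A crossed site that is not a corner thus contributes at most $v-c_0$.

Types c and d′ are always crossed. An uncrossed site of type d contributes $v-(K_c-K)/2$. Every other uncrossed non-regular site, including a site with no bonds, contributes at most $v-c_0$. Summing over sites gives Eq. (7). ∎

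We can now determine the ground states without interaction.

**Theorem 1.** Consider Eq. (1) with $N/2$ electrons, and let $J_c=(f-1)/2=0.19533$.

(a) If $U=0$ and $0.189\le J<J_c$, then for all sufficiently large $L$ the minimizing spin configurations are exactly the 16 CE configurations.

(b) If $U\ge0$ and $J_c<J<1/2$, they are exactly the coverings of the lattice by columns of parallel dimers.

(c) If $U\ge0$ and $J>1/2$, they are the two Néel configurations.

*Proof.* (a) Suppose $D=0$. Call it a *U-turn* when a chain turns in the same sense at both ends of a trimer. The site enclosed by a U-turn has three neighbouring bridges and is bonded to none of them, so it is not regular. Hence every chain is a staircase.

Up to symmetry, one staircase has the corners $(0,-2),(0,0),(2,0)$. The site $(1,-1)$ cannot be bonded to the bridges $(1,0)$ and $(0,-1)$, so it is a corner with the same orientation as $(0,0)$. Its chain is therefore the first one translated by $(1,-1)$.

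Repeating this fills the torus with $L/2$ rings of $L$ trimers each, which is the CE pattern. One oriented corner fixes the pattern. There are $4N$ such choices and $N/2$ corners per pattern, giving 8 bond patterns and 16 spin configurations.

In a CE configuration $s_j=\sqrt{2-\cos(2\pi j/L)}\ge1$. Riemann sums of an analytic periodic function converge exponentially, so $\Phi({\rm CE})=vN-o(1)$. By Eq. (7),

$$\Phi({\rm CE})-\Phi(\sigma)\ge cD(\sigma)\tag{10}$$

for large $L$, with $c=\frac12\min[c_0,(K_c-K)/2]$. The energy at half doping obeys $E(\sigma)\ge-\Phi(\sigma)-\mu N/2$. Equality holds for CE, which has exactly $N/2$ levels below $-\mu$. This proves (a).

(b) Columns of dimers, with one electron in each bonding orbital, have energy $-(1-K)N/2$ for every $U$. Repulsion cannot lower any energy, so we bound the competitors at $U=0$.

At $K=K_c$, Eq. (7) gives $E\ge-(1-K_c)N/2$. For $K>K_c$ this implies $E>-(1-K)N/2$ whenever $B>N/2$.

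Lemma 1 gives $\sum s_j\le B$, with equality only if all segments are uncrossed dimers. Hence $E\ge-(1-K)B$. For $B\le N/2$, the optimum therefore requires a covering by uncrossed dimers. Every plaquette contains an even number of bonds, which forces the dimers into parallel columns.

(c) This follows from $E\ge(K-1)B$, since a Néel configuration has $E=0$. ∎

The electronic structure of the CE configuration is known [4,5]. It has a gap $t$, each bridge holds half an electron entirely in its directed orbital, and each corner also holds half an electron. Theorem 1 shows that this insulator, with orbital order and equal Mn charges, is the ground state. It is the model counterpart of the nearly equal charges found in Ref. [3].

We next include the Coulomb interaction. The trivial error bound $|U|N$ is too weak, because a single defect costs only a fixed energy. The error must be shown to be proportional to $D$.

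For a set $X$ of sites and bonds, let $\Omega_U(X)$ be the lowest eigenvalue of $\mathcal H=H+\mu\hat N$ on Fock space, and put $\delta(X)=\Omega_U(X)-\Omega_0(X)$. This quantity is additive over disconnected parts and obeys $|\delta(X)|\le|U||X|$, where $|X|$ counts sites. Since $n_{i1}n_{i2}$ is invariant under changes of the orbital basis, the Hamiltonian of a stretch of chain does not depend on the sense of its turns.

**Lemma 4.** For each $\varepsilon>0$ there are $\ell$ and $U_1>0$ with the following property. If $|U|\le U_1$ and a bond $b$ has $\ell$ sites of a chain on either side, then $|\delta(X)-\delta(X\setminus b)|\le\varepsilon$, whatever the rest of $X$.

*Proof.* Multiply the hopping on $b$ by $\theta\in[0,1]$. The change of $\Omega_U$ is the integral over $\theta$ of the ground-state expectation of that hopping term. It suffices to show that this expectation converges, uniformly in $X$ and $\theta$, as $\ell\to\infty$ and $U\to0$.

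Take any such sequence of ground states. Along a subsequence $\theta$ converges, and the one-body density matrices converge locally to an operator $0\le\gamma\le1$ on the infinite chain. Let $\kappa$ be the one-electron Hamiltonian of that chain, including the term $\mu$.

Ground states obey $\langle Q^\dagger[\mathcal H,Q]\rangle\ge0$ for every $Q$. Taking for $Q$ the local annihilation and creation operators gives, in the limit,

$$\kappa\gamma\le0,\qquad(1-\gamma)\kappa\ge0 .$$

In particular $\kappa\gamma$ is self-adjoint, so $\gamma$ commutes with $\kappa$.

By Gershgorin's theorem, the Gram matrix of the bridge columns is at least $\min[1,\,1+\theta^2-(1+\theta)/2]\ge7/16>\mu^2$. Thus $\kappa$ has a gap at zero, and $\gamma$ is the projector onto its negative spectrum. The limit is unique and continuous in $\theta$, which proves the uniform convergence. ∎

**Theorem 2.** For $0.189\le J<J_c$ there are $U_0>0$ and $L_0$ such that, for $|U|\le U_0$ and $L\ge L_0$, the 16 CE configurations are the only minimizers at half doping. In each of them the electronic ground state is unique and has a gap independent of $L$. Its orbital occupations tend to their $U=0$ values as $U\to0$, uniformly in $L$.

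*Proof.* Let $X_m$ be a detached stretch of $m$ bridges and $m$ corners. By Lemma 4,

$$|\delta(X_{m+m'})-\delta(X_m)-\delta(X_{m'})|\le\varepsilon\qquad(m,m'\ge\ell).$$

Iterating shows that $e=\lim\delta(X_m)/m$ exists and that $|\delta(X_m)-me|\le\varepsilon$ for $m\ge\ell$. Also $|e|\le2|U|$. A CE ring is opened by one cut, so $|\delta({\rm ring})-Le|\le2\varepsilon$ for $L\ge\ell$.

Given $\sigma$, set aside its chains that are closed staircases. They are disconnected from the rest, and each cancels exactly against one ring of the CE configuration. The remainder $X$ has $2Lk$ sites for some integer $k$.

There are at most $D/2$ open chains and $4D$ U-turns, so $X$ contains at most $5D$ chains. Cutting them at the U-turns gives at most $9D$ staircases, each with at most $L$ trimers. Therefore $2Lk\le D+18LD$, and $k\le10D$.

From each chain of $X$ with more than $4\ell$ trimers, cut out a stretch $X_m$, leaving $O(\ell)$ sites. This takes at most two cuts per chain, and $O(\ell D)$ sites remain in all. Comparing with $k$ CE rings, we obtain

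$$|\delta(\sigma)-\delta({\rm CE})|\le C(\varepsilon+\ell|U|)\,D$$

with an absolute constant $C$. Choose first $\varepsilon$, then $\ell$, and then $U_0$, so that the prefactor is below the constant $c$ of Eq. (10). The CE configurations are then the only minimizers of $\Omega_U$.

We now use the theorem of De Roeck and Salmhofer [15]. It applies to lattice fermions with short-range hopping and a one-electron gap at the chemical potential. It states that a sufficiently weak short-range interaction leaves the ground state unique and gapped, uniformly in the volume.

By continuity in $U$, the CE ground state therefore keeps $N/2$ electrons, so it also minimizes the energy at half doping. The occupations converge by the argument of Lemma 4 with $\theta=1$. ∎

The same conclusion holds for a stack of an even number of planes with interplane superexchange $J_\perp>t/2$. A ferromagnetic interplane bond costs $2J_\perp$ and gains at most $t$. All such bonds are therefore absent, and the planes carry identical zigzags with opposite spins. This is the observed stacking.

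## IV. CONCLUSION

In the two-orbital model, hopping and superexchange alone select the CE spin and orbital order from all $2^N$ collinear configurations. The selection survives a weak Coulomb interaction. At $U=0$ the CE state gives way to Zener polarons at exactly $J_c=(f-1)t/2$. The spin order assumed in Ref. [3], and supported variationally or on small clusters in Refs. [4–9], is thus established for arbitrarily large lattices.

The result has three limits:

- The value $0.189\,t$ comes from the estimates and is not claimed to be the lower phase boundary.
- The constant $U_0$ is not explicit, so the strong repulsion of real manganites is not covered.
- Canted spins, which appear in simulations at larger $J$ [8], and isotropic coupling between planes are not treated.

## References

1. E. O. Wollan and W. C. Koehler, Phys. Rev. **100**, 545 (1955); J. B. Goodenough, *ibid.* **100**, 564 (1955).
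2. Z. Jirák *et al.*, J. Magn. Magn. Mater. **53**, 153 (1985).
3. V. I. Anisimov, I. S. Elfimov, M. A. Korotin and K. Terakura, Phys. Rev. B **55**, 15494 (1997).
4. I. V. Solovyev and K. Terakura, Phys. Rev. Lett. **83**, 2825 (1999); I. V. Solovyev, arXiv:cond-mat/0307382.
5. J. van den Brink, G. Khaliullin and D. Khomskii, Phys. Rev. Lett. **83**, 5118 (1999).
6. T. Hotta, Y. Takada, H. Koizumi and E. Dagotto, Phys. Rev. Lett. **84**, 2477 (2000).
7. S. Yunoki, T. Hotta and E. Dagotto, Phys. Rev. Lett. **84**, 3714 (2000).
8. H. Aliaga *et al.*, arXiv:cond-mat/0303513.
9. O. Cépas, H. R. Krishnamurthy and T. V. Ramakrishnan, arXiv:cond-mat/0601469.
10. A. Daoud-Aladine *et al.*, Phys. Rev. Lett. **89**, 097205 (2002).
11. D. V. Efremov, J. van den Brink and D. I. Khomskii, Nature Mater. **3**, 853 (2004).
12. P. M. Alberti, Lett. Math. Phys. **7**, 25 (1983).
13. S. Friedland and S. Gaubert, arXiv:1007.3478. For a positive semidefinite matrix, the trace of the square root of a principal submatrix is submodular in the index set.
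14. R. Bhatia, *Matrix Analysis* (Springer, 1997), Chap. III.
15. W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019); arXiv:1712.00977.
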